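\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cB}{\mathcal B}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Int}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\setcounter{tocdepth}{1}

\title[Convexity by shortest paths]{Convexity of toric-focus base spaces by shortest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the global convexity theorem of Ratiu, Wacheux and Zung for two-dimensional base spaces of toric-focus integrable systems. A Crofton formula produces a metric whose shortest paths are straight lines, so convexity follows from compactness. The metric exists as soon as all infinitely long regular straight lines are closed. One lemma on totally convex sets gives both this fact and the topological part of the theorem. The proof also covers singular Lagrangian fibrations without a global momentum map, apart from one type of disk. An explicit example shows that such a disk can fail to be convex.
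\end{abstract}

\subjclass{37J35, 53A15, 52A01, 53C65}
\keywords{toric-focus system, integral affine structure, convexity, Crofton formula}

\maketitle
\tableofcontents

\section{Introduction}

An integrable Hamiltonian system is \emph{toric-focus} if its singularities are non-degenerate and have no hyperbolic components. Its base space, the space of connected components of the levels of the momentum map, carries an integral affine structure which is singular at the focus points. A subset is \emph{convex} if any two of its points are the ends of a straight segment contained in it.

Local convexity does not imply convexity in such spaces. The main positive result of Ratiu, Wacheux and Zung \cite[Theorem 8.15]{RWZ} is that it does for compact connected two-dimensional sets with non-empty boundary. Their other global convexity theorems are deduced from this one.

In Euclidean space, one passes from local to global convexity by taking a shortest path. An affine surface has no given metric, and for this reason \cite{RWZ} takes another route. Our point is that a suitable metric can be written down. Give a parametrized straight line $\ell$ the weight
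\[
\rho(\ell)=\exp\bigl(-\sup|\dot\ell|\bigr),
\]
where speed is measured in an auxiliary Riemannian metric. Define the length of a segment to be the total weight of the lines crossing it. If almost all weights are positive, shortest paths for this length are straight. It remains to show that almost no line is trapped in the surface.

\subsection*{Positive convexity results}\hfill

$\bullet$ (Theorem \ref{thm:RWZ}) \emph{The theorem of Ratiu, Wacheux and Zung.} In the base space of a toric-focus system on a closed connected symplectic $4$-manifold, every closed connected locally convex subset with non-empty boundary is convex. If it is two-dimensional, it is a disk, an annulus or a M\"obius band. An annulus carries a non-constant affine function which is constant on each boundary circle.

$\bullet$ (Theorem \ref{thm:main}) \emph{The intrinsic version.} The same conclusions hold for any compact connected locally convex surface with boundary whose holonomy preserves area, with real positive indices allowed at the focus points. The one exception is a disk bounded by a closed straight line with hyperbolic holonomy, for which we obtain convexity of the interior.

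$\bullet$ (Corollaries \ref{cor:proper} and \ref{cor:torus}) \emph{Consequences.} We recover convexity for proper non-compact two-dimensional bases, and for compact systems with $n$ degrees of freedom and a $\mathbb T^{n-1}$-action.

\subsection*{A negative convexity result}\hfill

In \cite{RWZ}, ``integrable system'' is also used for a singular Lagrangian fibration which has a momentum map only locally over the base. Under this wider reading the exceptional disks do occur, and the theorem needs a correction.

$\bullet$ (Theorem \ref{thm:example}) \emph{The exception cannot be removed.} There is a toric-focus fibration of a K3 manifold whose base contains a closed disk which is locally convex but not convex. This base is also a simple new example of the affine black holes of \cite[Theorem 8.22]{RWZ}.

\subsection*{Organization of the paper}\hfill

Section \ref{sec:overview} describes earlier work. Section \ref{sec:local} sets up the local geometry, and Section \ref{sec:metric} constructs the metric. Section \ref{sec:global} proves the global results. Its last two subsections, on the corollaries and the example, are not needed for the main theorem.

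\section{A brief overview of earlier work}\label{sec:overview}

\subsection{The original proof}\hfill

The proof in \cite[Section 8]{RWZ} is the only one we know. It uses a local-global principle in focus boxes, a Milnor-type calculus of angle variations, minimal convex hulls, and two inductions on the number of focus points. The second induction divides a disk into sectors and gaps as seen from a point.

We keep one idea from that proof: a minimal hull is studied by trying to cut off its corners and collars. The other ingredients are not needed, and no lemma of \cite{RWZ} is assumed. The list of possible topological types of the base was known earlier, from work of Zung (see \cite[Remark 8.14]{RWZ}) and of Leung and Symington \cite{LS}.

\subsection{Tools from metric geometry}\hfill

Building a metric from a measure on lines is Busemann's approach to Hilbert's fourth problem \cite{Bu}. The closest precedent for Section \ref{sec:metric} is the theorem of \'Alvarez Paiva and Berck \cite{AB}, which treats smooth path geometries on surfaces whose space of paths is a manifold. The weight $\rho$ lets us dispense with that hypothesis and allow focus points. Totally convex sets are borrowed from the soul theorem of Cheeger and Gromoll \cite{CG}. The quotient of a quadrant by a hyperbolic matrix, used in our example, is familiar from cusp singularities; see \cite{En,GHK}.

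\section{Affine surfaces with focus points}\label{sec:local}

\subsection{Straight lines near a focus point}\hfill

Let $k>0$ be a real number. The \emph{focus model} of index $k$ is the plane with coordinates $(F,G_l)$, together with the function
\[
G_r=G_l+k\max(F,0).
\]
The origin $O$ is the \emph{focus point}. The \emph{eigenline} $\{F=0\}$ consists of a \emph{left ray}, where $G_l\le0$, and a \emph{right ray}, where $G_l\ge 0$. The affine charts are $(F,G_l)$ off the right ray and $(F,G_r)$ off the left ray. The two \emph{halves} $\{F\le 0\}$ and $\{F\ge0\}$ are ordinary half-planes.

A \emph{straight line} is a non-constant curve which is locally affine in these charts and which, when it passes through $O$, is affine in $(F,G_l)$ or in $(F,G_r)$. It is \emph{regular} if it avoids $O$. We call it a \emph{geodesic} if it passes through $O$ only along the eigenline. The words ``passes through'' never refer to an end point.

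Since $F$ is affine along a straight line, the line either lies in the eigenline or meets it at most once. It is therefore affine, on its whole domain, in one of the two coordinate systems. It follows that straight lines are exactly the non-constant limits of regular ones, which is their definition in \cite{RWZ}. It also follows that $G_l$ is concave and $G_r$ is convex along them. Hence the \emph{box}
\[
\{|F|\le\delta,\ G_l\ge-\delta,\ G_r\le\delta\}
\]
contains every straight segment of the model whose ends it contains.

Two rays from $O$ divide the model into two sectors. We say that a sector has angle $<\pi$, or angle $\pi$, if it is affinely isomorphic to a plane sector with such an angle.

\begin{lemma}\label{lem:sector}
Two distinct rays from $O$ which do not form the eigenline bound a sector of angle $<\pi$. Consequently:
\begin{itemize}
\item[(a)] both sides of a straight line through $O$ have angle $\le\pi$, and both have angle $\pi$ only for the eigenline;
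\item[(b)] any two points of a box are joined by a geodesic in the box.
\end{itemize}
\end{lemma}

\begin{proof}
The first claim is clear if both rays lie in one half. Otherwise they contain points with coordinates $(F,G_l)=(-1,a)$ and $(1,b)$. In the chart $(F,G_l)$, the sector containing the left ray has angle $<\pi$ if $a+b<0$. In the chart $(F,G_r)$, the other sector has angle $<\pi$ if $a+b+k>0$. One of these inequalities holds because $k>0$.

For (a), note that one side of a straight line is always a half-plane. For (b), join the points inside a half, or across a sector of angle $<\pi$.
\end{proof}

\subsection{Locally convex surfaces and subsets}\hfill

\begin{definition}
A \emph{locally convex surface} is a compact connected Hausdorff space $S$ with charts onto open subsets of focus models or of plane convex bodies. Away from the focus points, the transition maps are required to be locally affine with determinant $\pm1$.
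\end{definition}

Thus $S$ is a topological surface, possibly with boundary. It has finitely many focus points, all in its interior. Straight lines and geodesics in $S$ are defined through the charts. The corresponding property of convex bodies gives:
\begin{equation}\label{eq:touch}
\text{a straight line which passes through a point of $\partial S$ lies in $\partial S$.}
\end{equation}

By the standard normal forms, the base of a toric-focus system on a closed connected $4$-manifold is a locally convex surface. Its transition maps have linear parts in $GL(2,\ZZ)$, and its boundary consists of segments with rational directions. A momentum map induces a local homeomorphism from its interior to $\RR^2$. See \cite{Zu,Sy,LS}, or the account in \cite[Sections 4 and 5]{RWZ}. This is all the symplectic geometry that the main theorem requires.

A subset $C\subset S$ is \emph{locally convex} if each of its points has arbitrarily small convex neighborhoods in $C$.

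\begin{lemma}\label{lem:subset}
A non-empty closed connected locally convex set $C\subset S$ is a point, an embedded straight segment, a simple closed straight line, or a locally convex surface. In the last case the focus points of $S$ on $\partial C$ are regular points of $C$, straight lines of $C$ are straight in $S$, and geodesics of $S$ lying in $C$ are geodesics of $C$.
\end{lemma}

\begin{proof}
We show that, except at focus points interior to it, $C$ is locally a plane convex set. Its dimension is then locally constant, hence constant, and the other assertions can be read in the charts.

Only a focus point $O$ on the frontier of $C$ needs an argument. The intersection $N$ of $C$ with a small box is compact and convex. So the two halves of $N$ are plane convex sets, and they meet the eigenline in an interval $J\ni O$. If $N$ lies in one half, we are done. Otherwise $O$ is an end of $J$, since $O$ is not interior to $C$. Say $J$ lies in the left ray; for the right ray, exchange $G_l$ and $G_r$.

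If $J=\{O\}$, all segments in $N$ between the two open halves pass through $O$. A ray has at most two straight continuations at $O$. Each half of $N$, being convex, is therefore a segment, and $N$ is a straight line.

If $J\ne\{O\}$, both halves of $N$ are two-dimensional. For a dense set of pairs of points in opposite halves, the segment joining them in $N$ avoids $O$. It then crosses the left ray and is affine in $(F,G_l)$. By continuity, $N$ is a plane convex set in the chart $(F,G_l)$.
\end{proof}

\subsection{Straight boundary circles}\hfill

Let $\gamma$ be a boundary circle of $S$ which is a straight line. After one turn, its velocity is multiplied by a number $a>0$. We call $\gamma$ \emph{parabolic} if $a=1$ and \emph{hyperbolic} otherwise.

\begin{lemma}\label{lem:collar}
The circle $\gamma$ has a neighborhood isomorphic to one of the following collars, according as it is parabolic or hyperbolic:
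\begin{align*}
&\{0\le h\le\varepsilon_0\}\,/\,(x,y)\sim(x+by+c,\ y), && h=y,\quad c\neq 0;\\
&\{x>0,\ 0\le h\le\varepsilon_0\}\,/\,(x,y)\sim(ax,\ y/a), && h=xy.
\end{align*}
For $0<\varepsilon<\varepsilon_0$, the set $S_\varepsilon=S\setminus\{h<\varepsilon\}$ is a locally convex surface homeomorphic to $S$. It contains every geodesic of $S$ whose ends it contains. Its new boundary circle is straight exactly when $\gamma$ is parabolic.
\end{lemma}

\begin{proof}
Develop the universal cover of a thin annular neighborhood into $\{y\ge0\}$, with $\gamma$ going into the $x$-axis. The holonomy preserves this half-plane, the orientation and the area. So it has the form $(x,y)\mapsto(ax+by+c,\,y/a)$. It preserves the developed image of $\gamma$ and has no fixed point there.

If $a=1$, it follows that $c\ne0$ and that this image is the whole axis. If $a\neq1$, a change of the coordinate $x$ makes $b=c=0$ and makes the image the positive half-axis. In both cases the developing map descends, near $\gamma$, to a local isomorphism into the model. This map is injective on $\gamma$, hence near $\gamma$. The other claims hold because $\{y\ge\varepsilon\}$ is a half-plane and $\{x>0,\ xy\ge\varepsilon\}$ is strictly convex.
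\end{proof}

\begin{definition}
A locally convex surface is \emph{exceptional} if it is a disk whose boundary is straight and hyperbolic.
\end{definition}

In an integral affine structure, a straight boundary circle with rational direction is parabolic. Indeed, a rational eigenvalue of a matrix in $GL(2,\ZZ)$ equals $\pm1$.

\section{Straight lines as shortest paths}\label{sec:metric}

Fix a Riemannian metric on the regular part of $S$ which, near each focus point, is within constant factors of $dF^2+dG_l^2$. The words \emph{speed} and \emph{infinitely long} refer to this metric. A \emph{cell} is a plane convex body, affinely embedded in $S$ with its area, whose interior contains no focus point. Every point has a neighborhood which is a cell or the union of the two halves of a box.

\begin{proposition}\label{prop:metric}
Let $S$ be a locally convex surface in which every infinitely long regular line is closed. Then any two distinct points of $S$ are joined by a geodesic.
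\end{proposition}

\begin{proof}
\underline{Step 1: weights.} Let $U$ be a cell. An affinely parametrized line crossing $\Int U$ is described, up to a shift of the parameter, by its velocity $v$ and by the constant value $c$ of $\det(v,\cdot)$ on it. The measure $dv\,dc$ is invariant under affine maps of determinant $\pm1$. Extend the line to a maximal regular line $\ell$ of $S$, and put
\[
\rho(v,c)=\exp\bigl(-\sup|\dot\ell|\bigr).
\]
The supremum is lower semicontinuous in $(v,c)$, so $\rho$ is measurable. Clearly $\rho\le e^{-\kappa|v|}$ for a constant $\kappa>0$ depending on $U$.

We claim that $\rho>0$ almost everywhere. A line of finite length converges at both ends. It therefore consists of finitely many segments in cells, and has bounded speed. Every other line is closed. A closed regular line through a point $p$ develops to a segment from $p$ to one of the countably many images of $p$ under the holonomy group. So only countably many directions at $p$ give closed lines, and Fubini's theorem proves the claim.

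\underline{Step 2: the length of a segment.} For $p,q\in U$, put
\[
\|pq\|=\int_{\{(v,c)\text{ separating $p$ from $q$}\}}\rho(v,c)\,dv\,dc .
\]
This number is additive under subdivision of the segment $[p,q]$. It depends only on the lines crossing the segment, and not on the cell. For fixed $v$, the relevant values of $c$ fill an interval of length $|\det(v,p-q)|$. Hence
\begin{equation}\label{eq:lip}
\|pq\|\le \mathrm{const}_U\cdot|p-q|.
\end{equation}
A line which separates $p$ from $r$, and misses $q$, separates $q$ from one of them. If $q\notin[p,r]$, a non-empty open set of lines separates $q$ from both. Since $\rho>0$ almost everywhere,
\begin{equation}\label{eq:triangle}
\|pr\|\le\|pq\|+\|qr\|,\quad\text{with equality only if } q\in[p,r].
\end{equation}
In particular $\|pq\|>0$ when $p\ne q$.

\underline{Step 3: the metric.} Let $d(p,q)$ be the infimum of $\sum\|p_ip_{i+1}\|$ over the broken lines from $p$ to $q$ whose pieces lie in cells. By \eqref{eq:lip}, $d$ is finite and continuous.

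Let $z$ be a regular point, and let $U$ be a cell without focus points which is a neighborhood of $z$. Broken lines which start near $z$ and leave $U$ have length bounded below by a positive constant. Applying \eqref{eq:triangle} to those which stay in $U$, we get
\begin{equation}\label{eq:local}
d(p,q)=\|pq\|\quad\text{for $p,q$ near $z$},
\end{equation}
and also $d(z,q)>0$ for all $q\neq z$. Two focus points are at positive distance as well, because a compact curve of regular points separates them.

Thus $d$ is a continuous metric on the compact space $S$, so it induces the topology of $S$. By construction it is a length metric. In a compact length space any two points are joined by a shortest path \cite[Section 2.5]{BBI}.

\underline{Step 4: shortest paths are geodesics.} By \eqref{eq:triangle} and \eqref{eq:local}, a shortest path is straight at regular points. It is injective, so near a passage through a focus point $O$ it consists of two segments $[p,O]$ and $[O,q]$. If these do not lie on the eigenline, they bound a sector of angle $<\pi$, by Lemma \ref{lem:sector}. The triangle $pOq$ in that sector is a cell, and $\|pq\|<\|pO\|+\|Oq\|$ by \eqref{eq:triangle}. This contradicts minimality.
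\end{proof}

\section{Global convexity}\label{sec:global}

\begin{theorem}\label{thm:main}
Let $S$ be a locally convex surface with non-empty boundary.
\begin{itemize}
\item[(i)] $S$ is a disk, an annulus or a M\"obius band.
\item[(ii)] If $S$ is an annulus, its boundary circles are straight, and they are levels of a non-constant affine function on $S$.
\item[(iii)] If $S$ is not exceptional, any two distinct points are joined by a geodesic. If $S$ is exceptional, any two distinct interior points are.
\end{itemize}
\end{theorem}

We prove (i) and (ii) in the course of checking the hypothesis of Proposition \ref{prop:metric}.

\subsection{Totally convex hulls}\hfill

A closed set $C\subset S$ is \emph{totally convex} if it contains every geodesic segment, however long, whose ends it contains. Such a set is locally convex, by Lemma \ref{lem:sector}(b).

Let $Z\subset S$ be closed and non-empty. The connected totally convex sets containing $Z$ include $S$, and by compactness the intersection of a chain of them is another one. By Zorn's lemma there is a minimal one, which we call a \emph{hull} of $Z$. Lemma \ref{lem:subset} applies to it. A point of a locally convex surface is \emph{extreme} if no straight line of that surface passes through it.

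\begin{lemma}\label{lem:hull}
Let $C$ be a two-dimensional hull of $Z$. Then every extreme point of $C$ lies in $Z$, and every boundary circle of $C$ meets $Z$.
\end{lemma}

\begin{proof}
An extreme point of a plane convex body lies in arbitrarily small caps cut off by open half-planes. If an extreme point of $C$ is not in $Z$, remove such a cap, chosen disjoint from $Z$. The rest of $C$ is connected, since it contains the base of the cap. It is totally convex, since a line which enters the cap through its base cannot come back to the base. This contradicts minimality.

A boundary circle disjoint from $Z$ therefore has no extreme points, so it is straight. Removing a thin collar as in Lemma \ref{lem:collar} again contradicts minimality.
\end{proof}

\subsection{Surfaces with several boundary circles}\hfill

\begin{proposition}\label{prop:annulus}
A locally convex surface $S$ with at least two boundary circles is an annulus, and its boundary circles are straight and parabolic. It is fibered over an interval by an affine function $f$. A regular line on which $f$ is not constant has finite length.
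\end{proposition}

\begin{proof}
\underline{Step 1: the boundary.} Let $\gamma$ be a boundary circle and $C$ a hull of $\gamma$. Suppose $C$ is two-dimensional. Then $\partial C=\gamma\subset\partial S$ by Lemma \ref{lem:hull}, so $C$ is open in $S$ and equals $S$. This is impossible, since $S$ has a second boundary circle. Thus $C$ is one-dimensional, and $\gamma=C$ is straight.

The same reasoning applies to the surface $S_\varepsilon$ of Lemma \ref{lem:collar}. Its new boundary circle is therefore straight, so $\gamma$ is parabolic.

\underline{Step 2: interior points.} Let $p\in\Int S$, and now let $C$ be a hull of $\gamma\cup\{p\}$. It is two-dimensional, and $\partial C\neq\gamma$ as before. By Lemma \ref{lem:hull}, $C$ has a second boundary circle $\gamma_p$, which contains $p$. By Step 1, $\gamma_p$ is straight and parabolic in $C$. It lies in $\Int S$ by \eqref{eq:touch}.

At a focus point on $\gamma_p$, the sector outside $C$ cannot have angle $<\pi$, because a chord across it would violate total convexity. So $\gamma_p$ is a geodesic of $S$, by Lemma \ref{lem:sector}(a). Since $G_l=G_r$ on an eigenline, both sides induce the same affine parameter on $\gamma_p$. Hence $\gamma_p$ has a parabolic collar on each side. Normalize the coordinate $y$ in both collars by $dy=\det(\dot\gamma_p,\cdot)$. This gives one affine function on a neighborhood of $\gamma_p$, whose levels are closed geodesics.

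\underline{Step 3: the fibration.} Any closed geodesic through $p$ lies in $C$, by total convexity. It then coincides with $\gamma_p$, by \eqref{eq:touch} applied in $C$. Likewise, the only closed geodesic through a boundary point is its boundary circle.

So the closed geodesics partition $S$, and the collars show that they are the fibers of a circle bundle. The base is a compact connected $1$-manifold with boundary, that is, an interval. Hence $S$ is an annulus. The local functions $y$ have the same levels, so they differ by affine substitutions, and we can glue them along the interval to obtain $f$.

Finitely many parabolic collars cover $S$. A line on which $f$ is not constant crosses each of them at most once, along a bounded segment of the model.
\end{proof}

\begin{lemma}\label{lem:inside}
If $\partial S\ne\emptyset$ and a closed locally convex set $D\subset S$ is an exceptional disk, then $D=S$.
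\end{lemma}

\begin{proof}
If $\partial D$ meets $\partial S$, then $\partial D\subset\partial S$ by \eqref{eq:touch}, and $D=S$. Otherwise $A=S\setminus\Int D$ is a locally convex surface, by Lemma \ref{lem:sector}(a), and it has at least two boundary circles. So $\partial D$ is straight and parabolic in $A$. Being straight from both sides, it is a geodesic, and both sides induce the same affine parameter on it. Then it is not hyperbolic in $D$, a contradiction.
\end{proof}

\subsection{Infinitely long lines in a disk}\hfill

\begin{proposition}\label{prop:disk}
Let the locally convex surface $S$ be a disk which is not exceptional. Then every infinitely long regular line in $S$ is closed.
\end{proposition}

\begin{proof}
Suppose that $r$ is an infinitely long regular ray which is not closed. By \eqref{eq:touch}, it does not meet $\partial S$ after its starting point. Let $K$ be the intersection of the closures of its tails, a non-empty compact set. Then
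\begin{equation}\label{eq:K}
\text{through each point of $K$ passes a straight line contained in $K$.}
\end{equation}
Indeed, fix a small cell or box which is a neighborhood of $z\in K$. The ray crosses it along infinitely many chords which come arbitrarily close to $z$, and a subsequence of these chords converges.

\underline{Step 1: a disk around $K$.} Let $C$ be a hull of $K$. By \eqref{eq:K}, it is neither a point nor a segment. If $C$ is a closed line, put $\gamma=C$. If $C$ is two-dimensional, let $\gamma$ be its outermost boundary circle. In both cases $\gamma$ bounds a locally convex disk $D\supset C$, and $\gamma$ meets $K$, by Lemmas \ref{lem:sector}(a) and \ref{lem:hull}.

By \eqref{eq:K} and Lemma \ref{lem:hull}, a straight line contained in $C$ passes through each point of $\gamma$. So $\gamma$ is straight at the regular points of $S$. At a focus point, the sector outside $D$ lies on one side of such a line, so it has angle $\le\pi$. Consequently either $\gamma=\partial S$, or $\gamma\subset\Int S$ and $A=S\setminus\Int D$ is a locally convex annulus.

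\underline{Step 2: a tail of $r$ lies in $D$.} We may assume $D\ne S$. Let $f$ be the function on $A$ given by Proposition \ref{prop:annulus}. Since $r$ is not closed, $f$ is strictly monotone on each piece of $r$ outside $D$. Such a piece has finite length and cannot end on $\partial S$, so $r$ reaches $D$. If it left $D$ again, it would go on to $\partial S$.

\underline{Step 3: the contradiction.} Regard this tail as a ray of the surface $D$, and apply \eqref{eq:K} and \eqref{eq:touch} in $D$. They show that the non-empty closed set $K\cap\gamma$ is open in $\gamma$. Thus $\gamma\subset K$, and $\gamma$ is straight in $D$. It is parabolic, by Lemma \ref{lem:inside} and the hypothesis on $S$.

Since $r$ is not closed, \eqref{eq:touch} lets us choose the tail disjoint from $\gamma$. Take a parabolic collar of $\gamma$ in $D$ which misses the first point of the tail. The ray accumulates on $\gamma$, so it enters this collar, with $y$ decreasing. But in the model such a line reaches $\gamma=\{y=0\}$ after a bounded segment. This is a contradiction.
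\end{proof}

\subsection{Convexity of compact surfaces with boundary}\hfill

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $S$ has at least two boundary circles, Proposition \ref{prop:annulus} gives (i) and (ii). Suppose that $S$ has one boundary circle and is not a disk. Then $S$ has a connected double cover. The boundary is zero in $H_1(S;\ZZ/2)$, so it lifts to two circles. The cover is therefore an annulus, and $S$ is a M\"obius band. This proves (i).

In an annulus, an infinitely long regular line lies in a level of $f$, so it is closed. The same follows for a M\"obius band by lifting, and Proposition \ref{prop:disk} gives it for a non-exceptional disk. In all these cases Proposition \ref{prop:metric} gives (iii). If $S$ is exceptional, any two interior points lie in a disk $S_\varepsilon$, which is not exceptional.
\end{proof}

\begin{theorem}[{\cite[Theorem 8.15]{RWZ}}]\label{thm:RWZ}
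Let $\cB_0$ be the base space of a toric-focus system $\mathbf H\colon M\to\RR^2$ on a closed connected symplectic $4$-manifold. Let $\cB\subset\cB_0$ be closed, connected and locally convex, with non-empty boundary. Then $\cB$ is convex. If $\cB$ is two-dimensional, it satisfies {\rm(i)} and {\rm(ii)} of Theorem \ref{thm:main}.

The same holds for a toric-focus fibration without a global momentum map, except that convexity is not asserted when $\partial\cB_0=\emptyset$ and $\cB$ is an exceptional disk.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:subset}, either $\cB$ is a point or a straight line, and so is convex, or Theorem \ref{thm:main} applies to it. It remains to exclude exceptional disks.

If $\partial\cB_0\neq\emptyset$, an exceptional $\cB$ would equal $\cB_0$, by Lemma \ref{lem:inside}. This is impossible, because $\partial\cB_0$ has rational directions. Finally, a global momentum map forces $\partial\cB_0\ne\emptyset$, since a closed surface admits no local homeomorphism to $\RR^2$.
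\end{proof}

\subsection{The proper case and higher dimensions}\hfill

The next two reductions to the compact two-dimensional case are those of \cite[Theorems 8.21 and 8.27]{RWZ}. We include them to check that they produce no exceptional disk.

\begin{corollary}\label{cor:proper}
Let $\cB$ be a non-compact two-dimensional toric-focus base space with non-empty boundary and finitely many focus points, whose interior is an open disk. Cut it along non-crossing arcs from the focus points to a boundary point. If the developing map of the cut surface to $\RR^2$ is proper, then $\cB$ is convex.
\end{corollary}

\begin{proof}
Join two given points by a path. Choose a square $[-N,N]^2$ whose interior contains the images of this path and of the cuts. Its preimage is compact. After the cuts are glued back, the component containing the path is a locally convex surface. Its boundary is non-empty and has rational directions, so Theorem \ref{thm:main}(iii) applies.
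\end{proof}

\begin{corollary}\label{cor:torus}
If a toric-focus system on a closed connected symplectic $2n$-manifold is preserved by an effective Hamiltonian $\mathbb T^{n-1}$-action, then its base space $\cB$ is convex.
\end{corollary}

\begin{proof}
The momentum map of the action has convex image and connected fibers \cite{At,GS}. It descends to a map $\mathbf L\colon\cB\to\RR^{n-1}$ with independent affine components. Given $p,q\in\cB$, let $P$ be the preimage of the segment $[\mathbf L(p),\mathbf L(q)]$. It is compact and connected.

Since there are $n-1$ single-valued action functions, each singularity has at most one focus-focus component. The normal forms (see \cite[Section 5]{RWZ}) then give local coordinates $(\mathbf L,G)$ in which $\cB$ is defined by affine inequalities. The function $G$ is affine, or else it has two branches related by $G_r=G_l+k\max(F,0)$. In the second case $F$ and the inequalities involve only $\mathbf L$, and the focus points form a graph $G=G^{\rm crit}(\mathbf L)$ over $\{F=0\}$. Scale $G$ so that $|d\mathbf L\wedge dG|$ is the integral affine volume.

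Restrict these charts to $P$, using an affine parameter $t$ on the segment. In the coordinates $(t,G)$, the set $P$ is locally a plane convex set or a focus model of real positive index, and the transition maps preserve area. So $P$ is a point, a straight line, or a locally convex surface. In the last case it has a boundary, since $t$ attains a maximum. It is not exceptional, since a hyperbolic collar carries no non-constant affine function. Geodesics of $P$ are straight in $\cB$, and Theorem \ref{thm:main}(iii) finishes the proof.
\end{proof}

\subsection{A non-convex disk and an affine black hole}\hfill

\begin{theorem}\label{thm:example}
There is an integral affine exceptional disk $D$, with four focus points of index $3$, and a point $X\in\Int D$ from which no straight line reaches $\partial D$. This disk lies in the base $S^2$ of a toric-focus fibration of a manifold diffeomorphic to a K3 surface. Neither the disk nor the sphere is convex.
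\end{theorem}

\begin{proof}
\underline{The disk.} Let $\varphi=(1+\sqrt5)/2$, and let $g(u,w)=(3u-w,\,u)$, an element of $SL(2,\ZZ)$. Its eigenvectors $e=(\varphi^2,1)$ and $e'=(1,\varphi^2)$ have eigenvalues $\varphi^2$ and $\varphi^{-2}$. Consider the half-open cone
\[
Q=\{xe+ye' : x>0,\ y\ge0\}.
\]
The points $v_j=g^j(2,5)$, $j\in\ZZ$, lie on a hyperbola $xy=\mathrm{const}$ in $Q$. They are therefore the vertices of an infinite convex polygon $\Pi$. We have $v_0=(2,5)$, $v_1=(1,2)$ and $v_2=(1,1)$, so $\Pi\subset\{w\le3u-1\}$. Put $W=Q\setminus\Int\Pi$. Then $W/\langle g^4\rangle$ is a compact annulus, bounded by a quadrilateral and by the straight hyperbolic circle $\{y=0\}$.

Let $X=(3,3)$, and let $R$ be the quarter turn about $X$ which sends $v_0$ to $v_1$. Let $\Sigma$ be the square with vertices $R^jv_0$, namely $(2,5)$, $(1,2)$, $(4,1)$, $(5,4)$. It lies on the same side of $[v_0,v_1]$ as $\Pi$. Define $D$ by gluing each edge $R^j[v_0,v_1]$ of $\Sigma$ to the edge $g^j[v_0,v_1]$ of the annulus, by the integral affine map $g^jR^{-j}$. Together, $R$ and $g$ define a symmetry of $D$ of order four.

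At $v_1$, the two gluing maps are the identity and
\[
gR^{-1}(u,w)=\bigl(u+3(w-2),\,w\bigr).
\]
Put $F=2-w$ and $G=1-u$ on the side $w>2$. Continuing $G$ to the side $w<2$ through $\Sigma$, where $G<0$, gives a branch $G_l$. Continuing it through $W$, where $G>0$, gives $G_r=G_l+3F$. So the four vertices are focus points of index $3$, and $D$ is an exceptional disk.

\underline{The rays from $X$.} By symmetry, it suffices to consider the plane rays from $X$ through $[v_0,v_1]$. This accounts for the singular rays too, because the two continuations at a vertex are limits of rays through the two adjacent edges.

The direction of such a ray is a non-negative combination of $(-1,2)$ and $(-2,-1)$. Beyond the edge we have $w>3u-1$, so the ray never returns to $\Pi$. The function $w-u$ increases from $0$ along the ray, so the ray never meets the side $\RR_{>0}e$ of $Q$. The function $w-\varphi^2u$ increases as well, so the ray leaves $Q$ through the omitted side $\RR_{>0}e'$. Its image in $D$ thus spirals towards $\partial D$ forever without reaching it.

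\underline{The sphere.} The matrix $g-I\in GL(2,\ZZ)$ commutes with $g$ and acts by $(x,y)\mapsto(\varphi x,-y/\varphi)$. So $W\cup(g-I)W$ is a $g$-invariant neighborhood of the ray $\RR_{>0}e$. This glues two copies of $D$ along their boundaries, giving an integral affine sphere with eight focus points of index $3$.

Every closed integral affine surface with focus points of positive integer index is the base of a toric-focus fibration \cite[Theorem 5.2]{Sy}. Over a sphere, the total space is diffeomorphic to a K3 surface \cite{LS}. No straight line from $X$ leaves $\Int D$, so the sphere is not convex either.
\end{proof}

\begin{remark}
The proofs of \cite[Lemmas 8.16 and 8.17]{RWZ} assume that a closed straight line in an integral affine surface has closed parallel neighbors. This holds for parabolic lines and fails for hyperbolic ones, which is why the exceptional case does not appear there. Since $D$ embeds smoothly in $\RR^2$, the fibration over it has a global momentum map. The exception is therefore also needed if $M$ is allowed to have a boundary.
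\end{remark}

\end{document}
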